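\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ldss}{\mathcal{L}(s',s)}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[Commutative algebras of smooth operators]{An elementary proof of the
characterization of commutative algebras of smooth operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cia\'s described, by a list of eight equivalent conditions, the K\"othe algebras
that occur as closed commutative ${}^*$-subalgebras of the algebra $\ldss$ of
smooth operators. We give a short proof of the whole theorem which does not use
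the structure theory of nuclear Fr\'echet spaces. The orthonormal sequence in $s$
on which the theorem rests is given by an explicit formula, and its members have
pairwise disjoint supports.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Fr\'echet ${}^*$-algebra $\ldss$ of
\emph{smooth operators}, where $s$ is the space of rapidly decreasing sequences
and $s'$ is its dual. In \cite{Cias3}, Cia\'s answered two questions about its
closed commutative ${}^*$-subalgebras:
\begin{enumerate}
\item[(A)] what are they, up to isomorphism of Fr\'echet ${}^*$-algebras?
\item[(B)] what are they, up to isomorphism of Fr\'echet spaces?
\end{enumerate}
We give an elementary proof of the answer to (A), which is the main theorem of
\cite{Cias3} (Theorem \ref{th_main} below). The answer to (B) follows by
rescaling (Corollary \ref{cor_B}).

The difficulty lies in one implication. Given a K\"othe matrix $A$ satisfying the
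necessary conditions, one has to find vectors $f_j\in s$, orthonormal in
$\ell_2$, whose norms $|f_j|_q$ form a matrix equivalent to $A$. In \cite{Cias3}
this takes four steps. The K\"othe space is embedded into $s$ by Vogt's subspace
theorem \cite[Prop.~31.5]{MeV}. A second result of Vogt provides an embedding
whose quotient has the property (DN). Four lemmas then extend a dominating
Hilbert norm along the resulting exact sequence. Finally, a third result of Vogt
gives an automorphism of $s$ which turns the extended norm into the
$\ell_2$-norm. The later embedding theorems of \cite{Cias4} also rely on this
theory.

We replace all four steps by the formula
\begin{equation}\label{eq_f}
f_j:=\frac{g_j}{\|g_j\|_{\ell_2}},\qquad
g_j:=\sum_{k=0}^\infty n_{j,k}^{-k}\,e_{n_{j,k}},
\end{equation}
where the $n_{j,k}$ are distinct integers, not much larger than the entries
$a_{j,k}$ of $A$ in a sense made precise in the proof of Lemma \ref{lem_key}. The
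supports are disjoint, so the $f_j$ are automatically orthonormal and form a
basic sequence. The $k$-th term of $g_j$ has $q$-th norm $n_{j,k}^{q-k}$. It is
therefore negligible for $q<k$, and it dominates $a_{j,k}$ for $q>k$. The other
implications come from Bessel's inequality and from testing estimates on unit
vectors. No result of \cite{Cias,Cias2,Cias3} is used in the proof. We neither
need nor reprove the auxiliary embedding theorem \cite[Th.~14]{Cias3}, which also
covers spaces without a basis.

Disjointly supported vectors are a classical tool here. Dubinsky \cite{Dub} (see
also \cite{Dub2}) characterized the subspaces of $s$ with a basis, and the idea
of embedding K\"othe spaces by blocks of a rearranged unit vector basis should be
credited to his work. Such vectors also appear in the example
\cite[Th.~6.9]{Cias2} of a commutative subalgebra of $\ldss$ which is not
isomorphic to a subalgebra of $s$. (These two constructions are described from
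memory, and nothing below depends on them.) The criterion for biprojectivity, and
its connection with square roots, are due to Pirkovskii \cite{Pir} (see also
\cite{Pir2}); we include the short proofs needed in the nuclear case. The routine
passages between conditions (4)--(8) are close to those in \cite{Cias3}. The
contribution of this note is the choice \eqref{eq_f}, which works for every
admissible matrix, and the direct route from it to the full theorem.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The unit vectors of $\C^\N$
are $e_j$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $\ell_2$. For
$\xi\in\C^\N$ and $q\in\Z$ put
\[|\xi|_q:=\Big(\sum_{n=1}^\infty|\xi_n|^2n^{2q}\Big)^{1/2}.\]
Then $\xi\in s$ if all these numbers are finite, and $\xi\in s'$ if at least one
is. For $\xi\in s$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_CS}
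|\xi|_q^2\leq|\xi|_0\,|\xi|_{2q},\qquad |\xi|_0^2\leq|\xi|_1\,|\xi|_{-1}.
\end{equation}
A sequence in $s$ is \emph{basic} if it is a Schauder basis of its closed linear
span.

The space $\ldss$ of continuous linear maps from $s'$ to $s$ is a Fr\'echet
${}^*$-algebra under the product and the adjoint of operators on $\ell_2$. With
$U_q:=\{\eta\in s:|\eta|_{-q}\leq1\}$, its topology is given by the usual
operator norms
\[\|x\|_q:=\sup_{\eta\in U_q}|x\eta|_q
=\sup_{\eta,\zeta\in U_q}|\langle x\eta,\zeta\rangle|,\qquad q\in\N_0.\]
A \emph{projection} is an element $P$ with $P=P^2=P^*$. Projections $P,Q$ are
\emph{orthogonal} if $PQ=0$.

\begin{Def}
A \emph{K\"othe matrix} is a nonnegative matrix $A=(a_{j,q})_{j\in\N,q\in\N_0}$
each of whose rows is nondecreasing and not identically zero. For
$1\leq t\leq\infty$, the Fr\'echet space $\lambda^t(A)$ consists of those
$\xi\in\C^\N$ for which all the seminorms $\|(\xi_ja_{j,q})_j\|_{\ell_t}$ are
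finite. For $t=2$ we denote these seminorms by $|\xi|_{A,q}$.
\end{Def}

The unit vectors form a basis of $\lambda^2(A)$, and $|e_j|_{A,q}=a_{j,q}$. Call
a nonnegative sequence $(b_j)_{j\in\N}$ \emph{$A$-bounded} if there are $r$ and
$C$ with $b_j\leq Ca_{j,r}$ for all $j$. We write $B\prec A$ if every column
$(b_{j,q})_j$ of $B$ is $A$-bounded, and $A\sim B$ if $A\prec B\prec A$.
Equivalent matrices define the same Fr\'echet spaces. We put $A^2:=(a_{j,q}^2)$.

Two textbook facts on nuclearity will be used. First, subspaces of nuclear spaces
are nuclear \cite[Prop.~28.6]{MeV}. Second, by the Grothendieck--Pietsch
criterion \cite[Prop.~28.16]{MeV}, $\lambda^2(A)$ is nuclear if and only if
\begin{equation}\label{N}\tag{N}
\forall q\ \exists r\qquad\sum_{j=1}^\infty\frac{a_{j,q}}{a_{j,r}}<\infty
\end{equation}
(with $0/0:=0$), and then $\lambda^1(A)=\lambda^2(A)=\lambda^\infty(A)$ as
Fr\'echet spaces. In particular, $s$ is nuclear.

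\begin{Def}
A continuous norm $\|\cdot\|$ on a Fr\'echet space is \emph{dominating} if for
every continuous seminorm $\alpha$ there is a continuous seminorm $\beta$ with
$\alpha(x)^2\leq\|x\|\,\beta(x)$ for all $x$. A space with such a norm has the
\emph{property} (DN).
\end{Def}

By \eqref{eq_CS}, every closed subspace of $s$ has (DN). The space $\lambda^2(A)$
has (DN) if and only if
\begin{equation}\label{D}\tag{D}
\exists p\ \forall q\ \exists r,C\ \forall j\qquad a_{j,q}^2\leq Ca_{j,p}a_{j,r}.
\end{equation}
Indeed, to obtain \eqref{D}, bound the dominating norm by a multiple of some
$|\cdot|_{A,p}$ and take $x=e_j$. Conversely, \eqref{D} forces $a_{j,p}>0$ for
all $j$, because no row vanishes, and the Cauchy--Schwarz inequality gives
$|\xi|_{A,q}^2\leq C|\xi|_{A,p}|\xi|_{A,r}$.

\begin{Def}
If $A\prec A^2$, then $E=\lambda^2(A)$ is a Fr\'echet ${}^*$-algebra under
pointwise multiplication and conjugation, and it is called a \emph{K\"othe
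algebra}. Such an algebra is
\begin{itemize}
\item \emph{closed under taking square roots} if $(\sqrt{\xi_j})_j\in E$ for
every nonnegative $\xi\in E$;
\item \emph{biprojective} if the multiplication map $E\hat\otimes E\to E$ on the
completed projective tensor product has a right inverse which is a continuous
$E$-bimodule map.
\end{itemize}
\end{Def}

\section{Commutative subalgebras of $\ldss$}

The following is \cite[Th.~4]{Cias3}, with the conditions numbered as there.

\begin{Th}[Cia\'s]\label{th_main}
Let $A$ be a K\"othe matrix. Each of the following conditions implies all the
others.
\begin{enumerate}
\item[\upshape(1)] There is an isomorphism of Fr\'echet ${}^*$-algebras from
$\lambda^2(A)$ onto a closed commutative ${}^*$-subalgebra of $\ldss$.
\item[\upshape(2)] $A\sim(\|P_j\|_q)_{j,q}$ for some nonzero, pairwise orthogonal
projections $P_j\in\ldss$.
\item[\upshape(3)] $A\sim(|f_j|_q)_{j,q}$ for some basic sequence $(f_j)$ in $s$
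which is orthonormal in $\ell_2$.
\item[\upshape(4)] $A$ satisfies \eqref{N}, $\inf_ja_{j,p}>0$ for some $p$, and
$A^2\prec A$.
\item[\upshape(5)] $A$ satisfies \eqref{N} and \eqref{D}, and $A\sim A^2$.
\item[\upshape(6)] $\lambda^2(A)$ is a K\"othe algebra which is nuclear,
biprojective and has {\upshape(DN)}.
\item[\upshape(7)] $\lambda^2(A)$ is a K\"othe algebra closed under taking square
roots, and its underlying Fr\'echet space is isomorphic to a closed subspace
of $s$.
\item[\upshape(8)] $\lambda^2(A)$ is nuclear, and $\|\cdot\|_{\ell_2}$ is a
dominating norm on it.
\end{enumerate}
\end{Th}

\begin{Rem}
Condition (2) does not depend on our choice of norms on $\ldss$, since two
increasing fundamental systems give equivalent matrices. The proof will show that
the vectors in (3) can be taken nonnegative and with pairwise disjoint supports.
\end{Rem}

Every infinite-dimensional closed commutative ${}^*$-subalgebra of $\ldss$ has a
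representation as a K\"othe algebra \cite[Th.~4.8]{Cias}, which is why the
theorem answers (A). Question (B) is answered by the next statement
\cite[Th.~7]{Cias3}.

\begin{Cor}\label{cor_B}
The Fr\'echet space $\lambda^2(A)$ is isomorphic to a closed commutative
${}^*$-subalgebra of $\ldss$ if and only if it is isomorphic to a closed subspace
of $s$, if and only if $A$ satisfies \eqref{N} and \eqref{D}.
\end{Cor}

\begin{proof}
The first property implies the second because $\ldss\cong s$ as Fr\'echet spaces
\cite[Lemma~31.1]{MeV}. The second implies the third by Section 2. If \eqref{N}
and \eqref{D} hold, then $B:=(a_{j,q}/a_{j,p})_{j,q}$ satisfies (4). A diagonal
map gives $\lambda^2(A)\cong\lambda^2(B)$, so Theorem \ref{th_main} yields the
first property.
\end{proof}

The proof of Theorem \ref{th_main} needs two lemmas. The first is the
construction announced in the introduction.

\begin{Lem}\label{lem_key}
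If $A$ satisfies {\upshape(4)}, then there are nonnegative vectors $f_j\in s$
with pairwise disjoint supports such that $|f_j|_0=1$ and $A\sim(|f_j|_q)_{j,q}$.
\end{Lem}

\begin{proof}
Sums of $A$-bounded sequences are $A$-bounded. So are their products, because
$A^2\prec A$, and so are constants, because $\inf_ja_{j,p}>0$.

Applying \eqref{N} with $q=p$, we find $r$ with $S:=\sum_j1/a_{j,r}<\infty$. The
lemma is unaffected by a permutation of the rows of $A$, and $a_{j,r}\to\infty$,
so we may assume that $a_{j,r}$ is nondecreasing in $j$. Then $j/a_{j,r}\leq S$,
and hence the sequence $(j)_{j\in\N}$ is $A$-bounded.

For $j\in\N$ and $k\in\N_0$ put
\[n_{j,k}:=m^3+jm+k,\qquad\text{where }m:=j+k+\lceil a_{j,k}\rceil.\]
Then $n_{j,k}\geq\max\{2,a_{j,k}\}$, and by the above $(n_{j,k})_j$ is
$A$-bounded for each fixed $k$. These integers are pairwise distinct. Indeed,
$1\leq j\leq m$ and $0\leq k<m$, so $m^3<n_{j,k}<(m+1)^3$. Thus $n_{j,k}$
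determines $m$, and $j,k$ are the quotient and the remainder of $n_{j,k}-m^3$ on
division by $m$.

The vectors $g_j:=\sum_{k\geq0}n_{j,k}^{-k}e_{n_{j,k}}$ therefore have disjoint
supports. For $q\in\N_0$ we have
\begin{equation}\label{eq_g}
1\leq|g_j|_q^2=\sum_{k=0}^\infty n_{j,k}^{2(q-k)}
\leq1+\sum_{k=0}^qn_{j,k}^{2(q-k)},
\end{equation}
since the terms with $k>q$ add up to at most $\sum_{n\geq2}n^{-2}<1$. Hence
$g_j\in s$, the sequence $(|g_j|_q)_j$ is $A$-bounded for each $q$, and
$1\leq|g_j|_0\leq\sqrt2$. On the other hand, the term with $k=q$ alone shows that
\[|g_j|_{q+1}\geq n_{j,q}\geq a_{j,q}.\]
So the vectors $f_j:=g_j/|g_j|_0$ are as required.
\end{proof}

\begin{Lem}\label{lem_P}
Let $P\in\ldss$ be a nonzero projection and let
$S_P:=\{f\in P(\ell_2):|f|_0=1\}$. Then $\|P\|_q=\sup_{f\in S_P}|f|_q^2$ for all
$q\in\N_0$.
\end{Lem}

\begin{proof}
Since $\langle P\eta,\zeta\rangle=\langle P\eta,P\zeta\rangle$, we have
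\[\|P\|_q=\sup_{\eta\in U_q}|P\eta|_0^2
=\sup_{\eta\in U_q}\,\sup_{f\in S_P}|\langle f,\eta\rangle|^2
=\sup_{f\in S_P}|f|_q^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
(4)$\Rightarrow$(3): Take $(f_j)$ from Lemma \ref{lem_key} and put
$V\xi:=\sum_j\xi_jf_j$. As the supports are disjoint, $(f_j)$ is orthonormal and
\[|V\xi|_q^2=\sum_j|\xi_j|^2|f_j|_q^2.\]
Since $A\sim(|f_j|_q)$, the map $V$ is an isomorphism of $\lambda^2(A)$ onto a
closed subspace of $s$. It sends the basis $(e_j)$ to $(f_j)$, which is therefore
basic.

\smallskip
(3)$\Rightarrow$(2): The projections $P_j:=\langle\cdot,f_j\rangle f_j$ belong to
$\ldss$ and are pairwise orthogonal. By Lemma \ref{lem_P} and \eqref{eq_CS},
\begin{equation}\label{eq_rank1}
|f_j|_q\leq|f_j|_q^2=\|P_j\|_q\leq|f_j|_{2q}.
\end{equation}

\smallskip
(2)$\Rightarrow$(4): Condition (4) is invariant under $\sim$, so let
$a_{j,q}=\|P_j\|_q$. Lemma \ref{lem_P} and \eqref{eq_CS} give $a_{j,0}=1$ and
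$a_{j,q}^2\leq a_{j,2q}$, and only \eqref{N} remains. Choose $f_j\in S_{P_j}$.
These vectors are orthonormal, and for $q\geq1$ the same two facts give
\[\frac{a_{j,q}}{a_{j,2q}}\leq\frac1{a_{j,1}}\leq\frac1{|f_j|_1^2}\leq|f_j|_{-1}^2.\]
Now \eqref{N} follows from Bessel's inequality:
\[\sum_j|f_j|_{-1}^2=\sum_nn^{-2}\sum_j|\langle f_j,e_n\rangle|^2
\leq\sum_nn^{-2}<\infty.\]

\smallskip
(4)$\Rightarrow$(1): From $\inf_ja_{j,p}>0$ we get $A\prec A^2$, so
$\lambda^2(A)$ is a K\"othe algebra. By \eqref{N} it coincides with
$\lambda^1(A)$ and $\lambda^\infty(A)$. Take $(f_j)$ from Lemma \ref{lem_key} and
put
\[\Phi\xi:=\sum_j\xi_j\langle\cdot,f_j\rangle f_j.\]
By \eqref{eq_rank1}, the series converges absolutely in $\ldss$. By
orthonormality, $\Phi$ is a ${}^*$-homomorphism and $(\Phi\xi)f_j=\xi_jf_j$.
Since $f_j\in U_q$, we obtain
\[\sup_j|\xi_j|\,|f_j|_q\leq\|\Phi\xi\|_q\leq\sum_j|\xi_j|\,|f_j|_{2q}.\]
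Thus $\Phi$ is a topological embedding. Its range is complete, hence closed.

\smallskip
(1)$\Rightarrow$(2): If $\Phi$ is the isomorphism, then the $P_j:=\Phi e_j$ are
nonzero, pairwise orthogonal projections. The continuity estimates for $\Phi$ and
$\Phi^{-1}$, evaluated at $e_j$ and $P_j$, say that $A\sim(\|P_j\|_q)$.

\smallskip
So (1)--(4) are equivalent. The other conditions are reformulations of (4).

\smallskip
(4)$\Leftrightarrow$(8): Nuclearity is \eqref{N}. If (4) holds, then
$\|\cdot\|_{\ell_2}$ is a continuous norm because $\inf_ja_{j,p}>0$. It is
dominating because $|\xi|_{A,q}^2\leq\|\xi\|_{\ell_2}|\xi|_{A^2,q}$ and
$A^2\prec A$. Conversely, for $\xi=e_j$ the continuity of $\|\cdot\|_{\ell_2}$
reads $1\leq Ca_{j,p}$, and domination reads $a_{j,q}^2\leq Ca_{j,r}$.

\smallskip
(4)$\Leftrightarrow$(5): Assume (4). We have seen that $A\prec A^2$. Given $q$,
there are $r,C_1,C_2$ with $a_{j,q}^2\leq C_1a_{j,r}\leq C_2a_{j,p}a_{j,r}$ for
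all $j$, which is \eqref{D}. Now assume (5) and take $p$ from \eqref{D}. By
$A\prec A^2$ and \eqref{D}, there are $q,r,C_1,C_2$ such that
\[0<a_{j,p}\leq C_1a_{j,q}^2\leq C_2a_{j,p}a_{j,r}\qquad\text{for all }j.\]
Hence $\inf_ja_{j,r}>0$, and (4) holds.

\smallskip
(5)$\Leftrightarrow$(6): Nuclearity is \eqref{N}, the property (DN) is \eqref{D},
and both conditions include $A\prec A^2$. So it suffices to show that a nuclear
K\"othe algebra $E=\lambda^2(A)=\lambda^1(A)$ is biprojective exactly when
$A^2\prec A$. The $q$-th projective tensor seminorm of $e_j\otimes e_j$ equals
$a_{j,q}^2$. Hence, if $A^2\prec A$, then
\[\rho\xi:=\sum_j\xi_j\,e_j\otimes e_j\]
defines a continuous map $E\to E\hat\otimes E$. It is a bimodule map and a right
inverse of the multiplication. Conversely, let $\rho$ be any such map. We have
$e_jue_j\in\C\,e_j\otimes e_j$ for elementary tensors $u$, and so for all
$u\in E\hat\otimes E$. Therefore $\rho e_j=e_j(\rho e_j)e_j=c_j\,e_j\otimes e_j$,
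and applying the multiplication gives $c_j=1$. The continuity of $\rho$ now
yields $A^2\prec A$.

\smallskip
(5)$\Leftrightarrow$(7): If (5) holds, then so does (4), and $V$ maps
$\lambda^2(A)$ isomorphically onto a closed subspace of $s$. Conversely, the
existence of such an isomorphism implies \eqref{N} and \eqref{D}. So it suffices
to show that a nuclear K\"othe algebra $\lambda^2(A)=\lambda^\infty(A)$ is closed
under taking square roots exactly when $A^2\prec A$. The sequence
$(\sqrt{|\xi_j|})_j$ lies in $\lambda^\infty(A)$ if and only if
$\xi\in\lambda^\infty(A^2)$. Closedness under square roots thus means that
$\lambda^\infty(A)\subset\lambda^\infty(A^2)$, and this holds if $A^2\prec A$.
Conversely, such an inclusion is continuous by the closed graph theorem, and
evaluating at $e_j$ gives $A^2\prec A$.
\end{proof}

\end{document}
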